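\documentclass{article}
\usepackage{amsmath,amssymb,enumerate,amsthm}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem*{Rem*}{Remark}
\theoremstyle{definition}
\newtheorem{Ex}[equation]{Example}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Qu}[equation]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Prescribed group orderings and products of conjugates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every orderable group embeds in a group all of whose
partial orderings extend to total orderings. This answers Kokorin's
Problem 2.28 in the Kourovka Notebook. The larger group can be chosen
to be simple and to have any prescribed positive even number of
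orderings. More generally, we determine which topological spaces are
spaces of two-sided orderings of groups.
\end{abstract}

\section{Introduction}

This paper is concerned with how few orderings a group can have, and
with when its partial orderings can be completed. All orderings will be
two-sided, and we identify them with their positive cones. Thus an
\emph{ordering} of a group $G$ is a subset $P$ with the following
properties.
\begin{enumerate}[\normalfont(1)]
\item $PP\subseteq P$ and $1\notin P$.
\item $gPg^{-1}=P$ for all $g\in G$.
\item $G=P\cup\{1\}\cup P^{-1}$.
\end{enumerate}
One writes $g<h$ for $g^{-1}h\in P$. A subset satisfying (1) and (2)
is a \emph{partial ordering}, and it is a \emph{lattice ordering} if
any two elements have a supremum and an infimum. We call $G$ an
\emph{$O^*$-group}, or \emph{pro-orderable}, if each of its partial
orderings is contained in an ordering.

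Torsion-free nilpotent groups and orderable metabelian groups are
$O^*$-groups. Nonabelian free groups are not, and the property does not
pass to subgroups; see \cite{MR} for this theory. The following question
is Problem 2.28 of the Kourovka Notebook \cite{Kourovka} and Problem
3.15 of \cite{BGKM}.

\begin{Qu}[Kokorin] \label{Qembed}
Can every orderable group be embedded in an $O^*$-group?
\end{Qu}

The orderings of $G$ form a closed subspace $O(G)$ of $\{0,1\}^G$
\cite{Sikora}, so $O(G)$ is a \emph{Boolean} space, that is, compact,
Hausdorff and totally disconnected. When $G\ne1$ they come in pairs
$P,P^{-1}$. Problem 3.24 of \cite{BGKM} asks whether this is the only
restriction on a finite number of orderings, and Problem 1.6 there is
the same question for lattice orderings.

\begin{Qu} \label{Qnumber}
Is there, for each positive integer $k$, a group with exactly $2k$
orderings?
\end{Qu}

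Every positive multiple of $4$ is known to occur, by examples going
back to Kargapolov, Kokorin and Kopytov \cite{KKK}. Dlab \cite{Dlab}
found simple groups with exactly two orderings, and Buttsworth
\cite{Buttsworth} found groups with a countable infinity of them. More
recently Bagayoko \cite{Bagayoko} constructed an ordered group of formal
series whose positive elements are all conjugate. Such a group is a
simple $O^*$-group with two orderings. However it is also divisible, and
Bludov \cite{Bludov} showed that some orderable groups lie in no
divisible orderable group. So groups of this kind cannot settle Question
\ref{Qembed}.

Our starting point is a result of Linnell, Rhemtulla and Rolfsen
\cite[Proposition 2.2]{LRR}.

\begin{Prop} \label{PLRR}
An automorphism of a torsion-free abelian group of finite rank leaves
some ordering invariant exactly when each of its eigenvalues has a
positive real Galois conjugate.
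\end{Prop}

Their proof cuts an ordered group into convex jumps. By the theorems of
H\"older and Hion, each jump is a subgroup of $\mathbb R$ on which the
automorphism acts by a positive multiplier. In the other direction, a
field is ordered through a conjugate embedding which makes the
multiplier positive, and the pieces are reassembled lexicographically.
This argument also counts orderings. If an algebraic number
$\alpha\ne1$ has exactly $k\ge1$ positive real conjugates, then
multiplication by $\alpha$ preserves exactly $2k$ orderings of the
additive group $\mathbb Q(\alpha)$. The group
$\mathbb Q(\alpha)\rtimes\mathbb Z$ has $4k$, because the sign on
$\mathbb Z$ can be chosen freely.

We shall use the same analysis to place all the jumps of an arbitrary
ordered group in a single field. We then enlarge the group until the
sign of every element is tied to that of an element of this field, so
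that no free choice remains. The outcome is as follows.

\begin{Thm} \label{Tmain}
Let $G$ be an ordered group and let $X$ be a nonempty Boolean space.
Then $G$ is a subgroup of a simple group $H$ which has orderings $P_x$
$(x\in X)$, all extending the ordering of $G$, such that:
\begin{enumerate}[\normalfont(i)]
\item \label{Tpartial}
every partial ordering of $H$ is contained in $P_x$ or $P_x^{-1}$ for
some $x$;
\item \label{Tspace}
$(x,\varepsilon)\mapsto P_x^\varepsilon$ is a homeomorphism from
$X\times\{\pm1\}$ onto $O(H)$;
\item \label{Tthree}
if $a,b\in H\setminus\{1\}$ belong to exactly the same sets $P_x$,
then $b$ is a product of three conjugates of $a$;
\item \label{Tlattice}
every lattice ordering of $H$ is total.
\end{enumerate}
If $G$ is countable and $X$ is metrizable, then $H$ can be taken
countable.
\end{Thm}

\begin{Cor}
Questions \ref{Qembed} and \ref{Qnumber} have affirmative answers, and
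so does Question \ref{Qnumber} for lattice orderings. Up to
homeomorphism, the spaces of orderings of nontrivial orderable groups
are precisely the spaces $X\times\{\pm1\}$ with $X$ nonempty and
Boolean. For countable groups, one obtains precisely the metrizable
spaces of this form.
\end{Cor}

The only point not contained in the theorem is that $O(G)$ always has
this form. For that, fix $g\ne1$ and let $X$ be the set of orderings
containing $g$. The analogous realization theorem for orderings of
fields is due to Craven \cite{Craven}.

Several other devices in the proof are borrowed. Ordering a group of
transformations by the germ at one end of the support is the method of
Chehata \cite{Chehata} and Dlab \cite{Dlab}. The cocycle in Section 2
is that of the Kaloujnine--Krasner embedding. The prefix replacements
in Section 3 are modelled on Thompson's groups \cite{CFP}, and building
a conjugator by iteration, as in Section 4, is standard for
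automorphisms of ordered sets \cite{Holland}.

\section{Convex jumps and conjugate orderings of a field}

Throughout, $X$ is a fixed nonempty Boolean space, $x_0$ is a point of
$X$, and $\Sigma$ is the multiplicative group of locally constant
functions $X\to\{\pm1\}$.

For finite $X$, Proposition \ref{PLRR} suggests using a number field
with $|X|$ real conjugates. But our field has to contain $\mathbb R$,
in order to accommodate the jumps of any ordered group. We therefore
take conjugates under automorphisms of a transcendental extension.

Let $L$ be the field of rational functions over $\mathbb R$ in
indeterminates $T_\varphi$, one for each locally constant function
$\varphi\colon X\to\mathbb Z$. Order the free abelian group of Laurent
monomials so that every $T_\varphi$ exceeds $1$, and give a nonzero
polynomial the sign of the coefficient of its least monomial. This makes
$L$ an ordered field, in which a polynomial with nonzero constant term
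has the sign of that term. For $x\in X$, let $\theta_x$ be the
$\mathbb R$-automorphism of $L$ defined by
$\theta_x(T_\varphi)=T_\varphi+\varphi(x)$. For $t\in L^\times$, let
$(\sgn t)(x)$ be the sign of $\theta_x(t)$. Since $t$ involves only
finitely many indeterminates, $\sgn t\in\Sigma$. Thus
$\sgn\colon L^\times\to\Sigma$ is a homomorphism, and it is onto because
$\sgn T_\sigma=\sigma$. Its kernel $M$, the group of elements all of
whose conjugates $\theta_x(t)$ are positive, is orderable and contains
the positive reals.

\begin{Lem} \label{Lsum}
Let $\sigma,\tau,\rho\in\Sigma$, and suppose that
$\rho(x)\in\{\sigma(x),\tau(x)\}$ for all $x$. Then there are $s,t\in L$
such that $s$, $t$ and $s+t$ are nonzero and have signs $\sigma$, $\tau$
and $\rho$ respectively.
\end{Lem}
\begin{proof}
Let $\varphi$ equal $3\sigma$ where $\rho=\sigma$, and $\sigma$
elsewhere. Put $s=T_\varphi$ and $t=T_{2\tau}$. The constant terms of
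$\theta_x(s)$, $\theta_x(t)$ and $\theta_x(s+t)$ are $\varphi(x)$,
$2\tau(x)$ and $\varphi(x)+2\tau(x)$, which have the required signs.
\end{proof}

We next describe families of orderings which differ only in the
conjugate used on the jumps.

\begin{Def} \label{Dscale}
A \emph{scale} on a group $G$ consists of a function
$\sgn\colon G\setminus\{1\}\to\Sigma$ and a set $\Lambda$ of pairs
$\lambda=(C_\lambda,D_\lambda)$ of subgroups with
$D_\lambda\subsetneq C_\lambda$, called \emph{jumps}, subject to the
following conditions.
\begin{enumerate}[\normalfont(a)]
\item
The relation $\lambda<\mu\Leftrightarrow C_\lambda\subseteq D_\mu$
totally orders $\Lambda$, and each $g\ne1$ lies in
$C_\lambda\setminus D_\lambda$ for some (necessarily unique) $\lambda$.
\item
Conjugation by $G$ permutes $\Lambda$ and preserves $\sgn$. We write
$g\lambda$ for this action, and $N_\lambda$ for the stabilizer of
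$\lambda$.
\item
For each $\lambda$ there are homomorphisms
$\ell_\lambda\colon C_\lambda\to(L,+)$, with kernel $D_\lambda$, and
$\chi_\lambda\colon N_\lambda\to M$, such that
\[
\sgn g=\sgn\ell_\lambda(g),\qquad
\ell_\lambda(hgh^{-1})=\chi_\lambda(h)\ell_\lambda(g)
\]
whenever $g\in C_\lambda\setminus D_\lambda$ and $h\in N_\lambda$.
\end{enumerate}
We put $P_x=\{g\ne1\mid(\sgn g)(x)=1\}$.
\end{Def}

Note that $C_\lambda\subseteq N_\lambda$, and that $\chi_\lambda$ is
trivial on $C_\lambda$.

\begin{Lem} \label{Lscale}
\begin{enumerate}[\normalfont(i)]
\item \label{Lscalei}
In a group with a scale, each $P_x$ is an ordering, and all the
subgroups $C_\lambda$, $D_\lambda$ are convex for it.
\item \label{Lscaleii}
A group with an ordering $P$ has a scale for which $P_x=P$ for all $x$.
\item \label{Lscaleiii}
Let $(L,+)$ be a normal subgroup of a group $B$. Suppose that $B/L$ is
ordered, and that each element of $B$ acts on $L$ as multiplication by
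an element of $M$. Then $B$ has a scale whose sign function extends that
of $L$, and gives each element outside $L$ the constant sign of its
image in $B/L$.
\end{enumerate}
\end{Lem}
\begin{proof}
By (c), inverting an element of $C_\lambda\setminus D_\lambda$ reverses
its sign, while multiplying it on either side by an element of
$D_\lambda$ leaves its sign unchanged. If $g,h\in P_x$ both lie in
$C_\lambda\setminus D_\lambda$, then
$\theta_x\ell_\lambda(gh)=\theta_x\ell_\lambda(g)+
\theta_x\ell_\lambda(h)>0$. Together with (a) and (b), these facts give
\eqref{Lscalei}.

For \eqref{Lscaleii}, take the pairs $D\subsetneq C$ of convex subgroups
with no convex subgroup strictly between them. These satisfy (a), are
permuted by conjugation, and have $D$ normal in $C$ with $C/D$
Archimedean. H\"older's theorem gives an order-preserving embedding of
$C/D$ in $\mathbb R\subseteq L$. Hion's theorem says that an
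order-preserving automorphism of a subgroup of $\mathbb R$ is
multiplication by a positive real number, hence by an element of $M$
\cite[Theorems 1.3.4 and 1.5.1]{MR}. So (c) holds, with constant signs.

For \eqref{Lscaleiii}, pull back the scale on $B/L$ given by
\eqref{Lscaleii}, and add $(L,0)$ as the least jump.
\end{proof}

Since every stabilizer $N_\lambda$ acts on its jump by multipliers, the
action extends to all of $L$. This is what allows the jumps to be merged.

\begin{Prop} \label{Pcocycle}
Let $G$ be a group with a scale. There is a group $\Gamma$ containing
$L\rtimes M$, with a scale whose sign function extends that of $L$, and
there is a map $c\colon G\times\Lambda\to\Gamma$, such that:
\begin{enumerate}[\normalfont(i)]
\item \label{Pci}
$c(gh,\lambda)=c(g,h\lambda)c(h,\lambda)$;
\item \label{Pcii}
$g\in D_\lambda$ if and only if $g\lambda=\lambda$ and $c(g,\lambda)$ is
the identity;
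\item \label{Pciii}
if $g\in C_\lambda\setminus D_\lambda$, then $g\lambda=\lambda$ and
$c(g,\lambda)$ is a nonzero element of $L$ with sign $\sgn g$.
\end{enumerate}
\end{Prop}
\begin{proof}
Choose a set $\Lambda_0$ of representatives for the $G$-orbits in
$\Lambda$. For $\mu\in\Lambda_0$, let $N_\mu$ act on $L$ through
$\chi_\mu$. By Definition \ref{Dscale}(c), the pairs $(-\ell_\mu(g),g)$
with $g\in C_\mu$ form a normal subgroup of $L\rtimes N_\mu$. Let
$\Gamma_\mu$ be the quotient. It contains $L$ as a normal subgroup, and
$\Gamma_\mu/L\cong N_\mu/C_\mu$ is orderable by Lemma
\ref{Lscale}\eqref{Lscalei}. The natural homomorphism
$\pi_\mu\colon N_\mu\to\Gamma_\mu$ has kernel $D_\mu$ and agrees with
$\ell_\mu$ on $C_\mu$.

Let $\Gamma$ be the free product of $L\rtimes M$ and all the
$\Gamma_\mu$, amalgamated along $L$. Then $L$ is normal in $\Gamma$, and
$\Gamma$ acts on it by multipliers from $M$. The quotient $\Gamma/L$ is
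the free product of $M$ and the groups $\Gamma_\mu/L$. A free product of
orderable groups is orderable \cite{Vinogradov}, so Lemma
\ref{Lscale}\eqref{Lscaleiii} provides the scale on $\Gamma$.

For each $\lambda\in\Lambda$ choose $g_\lambda\in G$ with
$\lambda=g_\lambda\mu$, where $\mu\in\Lambda_0$, and set
\[
c(g,\lambda)=\pi_\mu(g_{g\lambda}^{-1}\,g\,g_\lambda).
\]
Then \eqref{Pci} is immediate. When $g\lambda=\lambda$ we have
$c(g,\lambda)=\pi_\mu(g_\lambda^{-1}gg_\lambda)$, so \eqref{Pcii} and
\eqref{Pciii} follow from the properties of $\pi_\mu$ and the invariance
of $\sgn$ under conjugation.
\end{proof}

\section{Orderings of groups acting on chains}

A \emph{chain} is a totally ordered set, and isomorphisms of chains
preserve the order. An \emph{interval} is a nonempty convex subset, and
a \emph{cut} is a nonempty initial segment. A cut $\kappa$ \emph{ends
in} an interval $I$ if $\kappa\cap I$ is cofinal in $\kappa$. A
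\emph{germ} from $\kappa$ to $\kappa'$ is an isomorphism from a nonempty
final segment of $\kappa$ onto one of $\kappa'$, two such isomorphisms
being identified if they agree on a nonempty final segment of $\kappa$.
An isomorphism $I\to I'$ of intervals has a germ at every cut which ends
in $I$.

By a \emph{groupoid} on a chain we mean a set $\mathcal G$ of germs
which contains the identity germ at every cut, and is closed under
composition and inversion. The germs in $\mathcal G$ from $\kappa$ to
itself form the \emph{isotropy group} $\mathcal G_\kappa$. An
isomorphism of intervals is \emph{admissible} if all its germs lie in
$\mathcal G$. Restrictions, inverses and composites of admissible maps
are admissible.

If $I$ is partitioned into a finite or infinite descending sequence of
intervals $I_1>I_2>\cdots$, then a cut which ends in $I$ ends in the
first $I_j$ that it meets. Hence an isomorphism defined on $I$ is
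admissible as soon as it is admissible on each $I_j$. We refer to this
as \emph{gluing}.

For a nontrivial automorphism $f$ of a chain, let $\kappa(f)$ be the
least cut containing all the points moved by $f$. Then $f$ preserves
$\kappa(f)$, and by minimality its germ there is nontrivial. We call
this the \emph{top germ} of $f$.

\begin{Lem} \label{Lgerms}
Let $\mathcal G$ be a groupoid on a chain. For one cut in each
$\mathcal G$-orbit, suppose that a scale on the isotropy group is given,
and transport it along $\mathcal G$ to the other cuts of the orbit. Then
the group $A$ of admissible automorphisms has a scale in which each
$f\ne1$ has the sign of its top germ.
\end{Lem}
\begin{proof}
The transported scales are well defined, because a scale is invariant
under inner automorphisms. For a cut $\kappa$, let $A_\kappa$ consist of
the elements of $A$ fixing every point outside $\kappa$. Taking germs
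gives a homomorphism $r_\kappa\colon A_\kappa\to\mathcal G_\kappa$,
whose kernel contains $A_{\kappa'}$ whenever $\kappa'\subsetneq\kappa$.
As the jumps of $A$ take the pairs
\[
\bigl(r_\kappa^{-1}(C_\mu),\,r_\kappa^{-1}(D_\mu)\bigr),
\]
where $\mu$ is a jump of $\mathcal G_\kappa$, omitting those whose two
members coincide. They are totally ordered, first by $\kappa$ and then
by $\mu$; in particular a jump determines its index $(\kappa,\mu)$. An
element $f\ne1$ belongs to the jump determined by $\kappa(f)$ and its
top germ. This proves (a) of Definition \ref{Dscale}, and (b) holds
because the scales are transported by $\mathcal G$.

If $h\in A$ stabilizes the jump with index $(\kappa,\mu)$, then $h$
preserves $\kappa$ and its germ $h_\kappa\in\mathcal G_\kappa$
stabilizes $\mu$. So (c) holds with the homomorphisms
$\ell_\mu r_\kappa$ and $h\mapsto\chi_\mu(h_\kappa)$.
\end{proof}

Now let $G\ne1$ be a group with a scale, and take $\Gamma$ and $c$ from
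Proposition \ref{Pcocycle}. Regard $\Gamma$ as a chain by means of
$P_{x_0}$, write $e$ for its identity, and let
$\bar\Gamma=\{\bar\gamma\mid\gamma\in\Gamma\}$ be a copy with the
opposite order. Let $J^-=\{p_\lambda\}$ and $J^+=\{q_\lambda\}$ be two
copies of the chain $\Lambda$. Form the chain
\[
K=J^-\cup\bar\Gamma\cup\Gamma\cup J^+,\qquad
J^-<\bar\Gamma<\Gamma<J^+ .
\]
The group $\Gamma$ acts on $K$, by left translation on $\bar\Gamma$ and
$\Gamma$ and trivially on $J^\pm$. Put
\[
Y=\{\dots,-2,-1,0\}\times\Lambda\times K
\]
with the lexicographic order. We call $\{n\}\times\Lambda\times K$ a
\emph{block} and $\{n\}\times\{\lambda\}\times K$ a \emph{cell}, and for
$W\subseteq K$ we abbreviate $\{n\}\times\{\lambda\}\times W$ to
$(n,\lambda,W)$. For $\gamma\in\Gamma$ and $g\in G$ there are
isomorphisms
\begin{align}
(n,\lambda,k)&\longmapsto(n',\lambda',\gamma k)
 &&\text{from a cell onto a cell,} \label{Ecell}\\
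(n,\lambda,k)&\longmapsto(n',g\lambda,c(g,\lambda)k)
 &&\text{from a block onto a block.} \label{Eblock}
\end{align}
Every cut of $Y$ ends in a block. Let $\mathcal Y$ consist of all germs
of the maps \eqref{Ecell}, together with the germs of the maps
\eqref{Eblock} at cuts which end in no cell. This is a groupoid by
Proposition \ref{Pcocycle}\eqref{Pci}, and both kinds of map are
admissible for it. Taking $n'=n$ in \eqref{Eblock} for every $n$, we
obtain an action of $G$ on $Y$ by admissible automorphisms.

\begin{Lem} \label{LY}
All isotropy groups of $\mathcal Y$ are orderable. At the cut generated
by $(n,\lambda,\Gamma)$, the isotropy group is $\Gamma$.
\end{Lem}
\begin{proof}
A cut which ends in a cell ends in one of its four parts. For the parts
$J^\pm$ the isotropy group is trivial. On $\bar\Gamma$ and $\Gamma$ the
action is free, so the germ of \eqref{Ecell} determines $\gamma$ and the
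isotropy group is a subgroup of $\Gamma$. Every $\gamma$ preserves the
cut generated by $(n,\lambda,\Gamma)$.

Suppose that $\kappa$ ends in no cell. In the block where it ends, the
cells which it meets are indexed by an initial segment $\Lambda'$ of
$\Lambda$ with no greatest element. Let $N$ be the stabilizer of
$\Lambda'$ in $G$. Every nonempty final segment of $\kappa$ contains one
of these cells, so by Proposition \ref{Pcocycle}\eqref{Pcii} an element
of $N$ has trivial germ at $\kappa$ exactly when it lies in
$D=\bigcup_{\lambda\in\Lambda'}D_\lambda$. Thus
$\mathcal Y_\kappa\cong N/D$. This is orderable, since $D$ is convex for
$P_{x_0}$.
\end{proof}

To obtain enough conjugating elements, we replace each point of $Y$ by a
copy of an interval of $Y$, and repeat indefinitely. Fix
$\lambda_0\in\Lambda$, and put $o_n=(n,\lambda_0,e)$ and
$\bar o_n=(n,\lambda_0,\bar e)$. Write $[y,y']$ for the closed interval
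with endpoints $y,y'$, in whichever order they occur. For $y\in Y$ with
third coordinate $k$, define
\[
Z(y)=\begin{cases}
[o_{-1},o_0]&\text{if }k\in\Gamma,\\
[\bar o_{-1},\bar o_0]&\text{if }k\in\bar\Gamma,\\
[(0,\lambda_0,p_\mu),(0,\mu,p_\mu)]&\text{if }k=p_\mu,\\
[(0,\lambda_0,q_\mu),(0,\mu,q_\mu)]&\text{if }k=q_\mu.
\end{cases}
\]
This depends only on the $\Gamma$-orbit of $k$. Hence $Z(fy)=Z(y)$ for
any admissible $f$, as one sees from the germ of $f$ at the cut with
greatest element $y$.

Let $\Omega$ be the lexicographically ordered chain of infinite
sequences $y_1y_2\cdots$ in $Y$ with $y_{i+1}\in Z(y_i)$ for all $i$. A
\emph{word} is a finite sequence satisfying the same condition. For a
word $u$, the sequences beginning with $u$ form an interval
$\langle u\rangle$. We put $Z(u)=Z(y)$ if $u$ has last letter $y$, and
$Z(u)=Y$ if $u$ is empty. For an interval $I$ of $Y$, let
$\langle I\rangle$ be the union of the $\langle y\rangle$ with $y\in I$.
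A \emph{prefix replacement} is an isomorphism
$\langle u\rangle\to\langle u'\rangle$ of the form
$u\omega\mapsto u'\omega$, where $u,u'$ are nonempty words with
$Z(u)=Z(u')$.

Let $\kappa$ be a cut of $\Omega$. There is at most one word $u$ of each
length such that $\kappa$ ends in $\langle u\rangle$, and these words
are prefixes of one another. We call $\kappa$ \emph{deep} if there are
infinitely many of them, and \emph{shallow} otherwise. In the shallow
case the longest one, $u$, is the \emph{address} of $\kappa$. The
letters $y$ for which $\langle uy\rangle$ meets $\kappa$ then form an
initial segment of $Z(u)$ with no greatest element, and these generate a
cut $\kappa^\flat$ of $Y$. Let $\mathcal G$ consist of the following
germs.
\begin{enumerate}[\normalfont(1)]
\item
Between shallow cuts $\kappa_1,\kappa_2$ with addresses $u_1,u_2$, the
germs
\[
u_1y\omega\longmapsto u_2f(y)\omega,
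\]
where $f$ is a germ in $\mathcal Y$ from $\kappa_1^\flat$ to
$\kappa_2^\flat$.
\item
At deep cuts, the germs of prefix replacements.
\end{enumerate}
Germs of the first kind compose as the germs $f$ do. Prefix replacements
carry deep cuts to deep cuts, and two germs of the second kind can be
composed after lengthening the words involved. So $\mathcal G$ is a
groupoid. Admissibility in $\Omega$ will always refer to $\mathcal G$.

\begin{Lem} \label{LOmega}
\begin{enumerate}[\normalfont(i)]
\item \label{LOi}
All isotropy groups of $\mathcal G$ are orderable, and
$\mathcal G_\kappa\cong\mathcal Y_{\kappa^\flat}$ if $\kappa$ is shallow.
\item \label{LOii}
If $f\colon I\to I'$ is admissible in $Y$, then its \emph{lift}
$y\omega\mapsto f(y)\omega$ is an admissible isomorphism
$\langle I\rangle\to\langle I'\rangle$.
\item \label{LOiii}
For $y\in Y$, the map $\omega\mapsto y\omega$ is an admissible
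isomorphism $\langle Z(y)\rangle\to\langle y\rangle$.
\end{enumerate}
\end{Lem}
\begin{proof}
A germ of the first kind determines $f$, so for shallow cuts
\eqref{LOi} follows from Lemma \ref{LY}. Let $\kappa$ be deep. If it has
a greatest element, then $\mathcal G_\kappa=1$. Otherwise consider a
prefix replacement $u\omega\mapsto u'\omega$ representing an element of
$\mathcal G_\kappa$, and call the difference of lengths $|u'|-|u|$ its
degree. Degrees add under composition. If the degree is zero then
$u=u'$, because $\kappa$ ends in both $\langle u\rangle$ and
$\langle u'\rangle$. If it is not zero, then $u\omega=u'\omega$ has at
most one solution, and so the germ is nontrivial. Therefore the degree
is a well-defined injective homomorphism $\mathcal G_\kappa\to\mathbb Z$.

Prefix replacements are admissible, since at a shallow cut they give a
germ of the first kind with $f$ the identity. The maps in \eqref{LOii}
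and \eqref{LOiii} restrict to prefix replacements on each
$\langle y'\rangle$ in their domain, $y'\in Y$. So only shallow cuts
$\kappa$ with empty address remain to be considered. There the map in
\eqref{LOii} has the germ of the first kind given by the germ of $f$ at
$\kappa^\flat$. The map in \eqref{LOiii} changes the address to $y$ and
leaves $\kappa^\flat$ unchanged, and its germ is of the first kind with
$f$ the identity.
\end{proof}

Let $A$ be the group of admissible automorphisms of $\Omega$. By lifting
its action on $Y$, we map $G$ into $A$.

\begin{Prop} \label{Pembed}
The map $G\to A$ is injective, and $A$ has a scale whose sign function
extends that of $G$. For each $\sigma\in\Sigma$ there is an element
$z\in A\setminus G$ of sign $\sigma$ such that $\sgn(z^{-1}g)=\sgn g$
for all $g\in G\setminus\{1\}$.
\end{Prop}
\begin{proof}
Let $\kappa_{n,\lambda}$ be the cut generated by
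$\langle(n,\lambda,\Gamma)\rangle$. As $\Gamma$ has no greatest element,
this cut is shallow with empty address, and its isotropy group is
$\Gamma$ by Lemmas \ref{LY} and \ref{LOmega}. The maps \eqref{Ecell}
with $\gamma=e$ connect all these cuts and respect the identifications
with $\Gamma$. On their orbit use the scale of $\Gamma$. On every other
orbit choose a scale by Lemmas \ref{LOmega}\eqref{LOi} and
\ref{Lscale}\eqref{Lscaleii}. Lemma \ref{Lgerms} now gives a scale on
$A$.

Let $g\in C_\lambda\setminus D_\lambda$. By Proposition \ref{Pcocycle},
$g$ is the identity on each cell $(n,\mu,K)$ with $\mu>\lambda$, and
acts on $(n,\lambda,K)$ as the nonzero element $c(g,\lambda)$ of $L$. So
$g$ acts nontrivially on $\Omega$, we have
$\kappa(g)=\kappa_{0,\lambda}$, and the top germ $c(g,\lambda)$ has sign
$\sgn g$.

Finally choose $t\in L^\times$ of sign $\sigma$, and let $z$ be the lift
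of the map which acts as $t$ on $(-1,\lambda_0,K)$ and is the identity
elsewhere. It is admissible by gluing, and has sign $\sigma$. Since
$\kappa(z)\subsetneq\kappa(g)$, the elements $z^{-1}g$ and $g$ have the
same top germ.
\end{proof}

\section{Products of conjugates}

We retain the notation of the previous section. Lowering the first
coordinate by a constant is admissible on any interval of $Y$. So by
Lemma \ref{LOmega}, $\langle y\rangle$ is admissibly isomorphic to
$\langle I\rangle$ whenever $I$ is $Z(y)$ or such a translate of it.

\begin{Def}
Let $0\ne t\in L$. An element of $A$ is \emph{$t$-standard} if it agrees
with the lift of translation by $t$ on
$\langle(n,\lambda_0,\bar\Gamma\cup\Gamma)\rangle$ for every $n$, and
fixes all points above $\langle(0,\lambda_0,\Gamma)\rangle$.
\end{Def}

\begin{Lem} \label{Lstandard}
If $1\ne g\in G$ and $t\in L^\times$ have the same sign, then $g$ is
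conjugate in $A$ to a $t$-standard element.
\end{Lem}
\begin{proof}
Let $g\in C_\lambda\setminus D_\lambda$ and put $s=c(g,\lambda)$. We
first conjugate $g$ to an $s$-standard element. If $\lambda=\lambda_0$,
it is one already. Otherwise let $\mu_1<\mu_2$ be $\lambda$ and
$\lambda_0$ in increasing order. Let $W$ be the open interval of $K$
between $p_\lambda$ and $q_\lambda$; it contains $\bar\Gamma\cup\Gamma$.
For fixed $n$ write
\[
p^i=(n,\mu_i,p_\lambda),\qquad W^i=(n,\mu_i,W),\qquad
q^i=(n,\mu_i,q_\lambda).
\]
The interval $[p^1,q^2]$ has two partitions into consecutive intervals,
\[
\{p^1\}\cup W^1\cup[q^1,q^2]=[p^1,p^2]\cup W^2\cup\{q^2\}.
\]
By the definition of $Z$, there are admissible isomorphisms
$\langle p^1\rangle\to\langle[p^1,p^2]\rangle$ and
$\langle[q^1,q^2]\rangle\to\langle q^2\rangle$. Map $\langle W^1\rangle$
to $\langle W^2\rangle$ by the lift of $(n,\mu_1,k)\mapsto(n,\mu_2,k)$.
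Do this for every $n$, and use the identity elsewhere. By gluing we
obtain an element of $A$. Either it or its inverse, say $h$, carries
$\langle(n,\lambda,W)\rangle$ to $\langle(n,\lambda_0,W)\rangle$ for
every $n$, changing nothing but the coordinate $\lambda$. Then
$hgh^{-1}$ is $s$-standard.

Since $\sgn s=\sgn t$, the quotient $m=t/s$ lies in $M\subseteq\Gamma$,
and conjugation by $m$ in $\Gamma$ carries $s$ to $t$. We finish by
conjugating by the lift of the map which acts as $m$ on every cell
$(n,\lambda_0,K)$ and is the identity elsewhere. This map is admissible,
again by gluing.
\end{proof}

Nothing has been said about a standard element on the rest of $\Omega$.
The next argument makes its behaviour there irrelevant. It produces
products of two conjugates which sweep every point up into the region
where their action is known.

\begin{Prop} \label{Pthree}
If $a,b\in G\setminus\{1\}$ have the same sign, then $b$ is a product of
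three conjugates of $a$ in $A$.
\end{Prop}
\begin{proof}
Inverting both elements if necessary, we may assume that
$(\sgn a)(x_0)=1$. Choose $t\in L^\times$ of sign $\sgn a$, so that
$t>e$ in the chain $\Gamma$. By Lemma \ref{Lstandard} we may replace $a$
and $b$ by conjugates which are $t$-standard and $3t$-standard
respectively.

Put $R_n=\langle o_n\rangle$ and $S_n=\langle\bar o_n\rangle$. Let $E_n$
be the interval of $\Omega$ between $S_n$ and $R_n$, and $F_n$ the one
between $R_{n-1}$ and $S_n$. We denote a union of consecutive intervals
by juxtaposition, in increasing order. The part of $\Omega$ up to and
including $R_0$ is then
\[
\cdots R_{-2}\,F_{-1}S_{-1}E_{-1}R_{-1}\,F_0S_0E_0R_0 .
\]
An interval has \emph{type} $R$ if it is admissibly isomorphic to $R_0$,
and therefore to every $R_n$; similarly for $S$, $E$ and $F$. A union of
consecutive intervals has the type obtained by juxtaposing theirs. By
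gluing, intervals with a common type are admissibly isomorphic. The
definitions of $Z(o_n)$ and $Z(\bar o_n)$ show that
\begin{equation} \label{Etypes}
\text{type }R=\text{type }RFSER,\qquad
\text{type }S=\text{type }SERFS .
\end{equation}

Split each $R_n$ as $R_n^1R_n^2R_n^3$, with pieces of types $R$, $FSE$
and $R$. By \eqref{Etypes} there are admissible isomorphisms
\[
R_0\to R_0^3,\qquad F_nS_nE_n\to R_n^2,\qquad
R_{n-1}\to R_{n-1}^3F_nS_nE_nR_n^1\qquad(n\le0).
\]
Together with the identity above $R_0$, they glue to an element
$h_1\in A$. Using both parts of \eqref{Etypes}, we may also split $R_n$
as $R_n^4R_n^5R_n^6$, with pieces of types $RFS$, $ERF$ and $SER$. There
are admissible isomorphisms
\[
E_0R_0\to R_0^5R_0^6,\qquad
S_n\to R_{n-1}^6F_nS_nE_nR_n^4,\qquad
E_{n-1}R_{n-1}F_n\to R_{n-1}^5
\]
for $n\le0$, because the first two targets have types $E(RFSER)$ and
$SERF(SERFS)$. Together with the identity above $R_0$, these glue to an
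element $h_2\in A$. Each of the intervals $h_1(R_{n-1})$ and $h_2(S_n)$
meets both $R_{n-1}$ and $R_n$.

Composing maps from right to left, put
\[
u_1=(h_1ah_1^{-1})\,a,\qquad u_2=(h_2a^{-1}h_2^{-1})\,b .
\]
Let $U_n$ be the set of points in or above $R_n$, so that
$\Omega=\bigcup_nU_n$. We claim that
\begin{equation} \label{Esweep}
u_1=u_2\text{ on }U_0,\qquad
u_i(U_{n-1})\subseteq U_n\quad(i=1,2;\ n\le0).
\end{equation}
Points above $\langle(0,\lambda_0,\Gamma)\rangle$ are fixed by $a$, $b$,
$h_1$ and $h_2$. Any other point of $U_0$ has first letter
$(0,\lambda_0,\gamma)$ with $\gamma\ge e$. Its translates by $t$, $2t$
and $3t$ lie above $R_0$, where $h_1$ and $h_2$ are the identity. Hence
$u_1$ and $u_2$ both translate it by $2t$. This is the first assertion.

Say that a map \emph{pushes} an interval $I$ if the image of $I$ lies
entirely above $I$. Both $a$ and $b$ push every $R_n$, while $a^{-1}$
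pushes every $S_n$ because $\bar\Gamma$ has the opposite order. Thus
each $u_i$ has the form $f'f$, where $f$ pushes $R_{n-1}$ and $f'$
pushes an interval $I$ meeting both $R_{n-1}$ and $R_n$. If
$\omega\in U_{n-1}$, then $f\omega$ lies above all of $R_{n-1}$, and so
above some point of $I$. Therefore $f'f\omega$ lies above all of $I$,
and so belongs to $U_n$. This proves \eqref{Esweep}.

Now define
\[
w(\omega)=u_1^{-j}u_2^{\,j}(\omega),
\]
where $j\ge0$ is so large that $u_2^{\,j}(\omega)\in U_0$. By
\eqref{Esweep} such a $j$ exists, all larger $j$ also qualify, and the
value is independent of the choice. The same formula with $u_1$ and
$u_2$ interchanged defines an inverse of $w$. On $U_{-j}$ the map $w$
agrees with the element $u_1^{-j}u_2^{\,j}$ of $A$. Since the $U_{-j}$
are final segments exhausting $\Omega$, the map $w$ preserves the order,
and every cut ends in some $U_{-j}$. So $w\in A$. Clearly $wu_2=u_1w$,
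and therefore
\[
b=(h_2ah_2^{-1})\,u_2
 =(h_2ah_2^{-1})(w^{-1}h_1ah_1^{-1}w)(w^{-1}aw). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
Give $G_0=G\times L$ the scale of Lemma \ref{Lscale}\eqref{Lscaleiii}.
Applying Propositions \ref{Pembed} and \ref{Pthree} repeatedly, we
obtain groups $G_0\le G_1\le\cdots$ with scales and compatible sign
functions. Let $H$ be their union. The sets $P_x$ are orderings of $H$
which extend the ordering of $G$, and the following hold.
\begin{enumerate}[\normalfont(A)]
\item
If $\sigma,\tau,\rho$ are as in Lemma \ref{Lsum}, there are $g,h\in H$
such that $g$, $h$ and $gh$ are nontrivial and have signs $\sigma$,
$\tau$ and $\rho$. In particular every sign occurs.
\item
If $a,b\ne1$ have the same sign, then $b$ is a product of three
conjugates of $a$.
\item
If $a,b\ne1$, there is $z\notin\{1,a,b\}$ with
$\sgn z=\sgn(z^{-1}a)=\sgn a$ and $\sgn(z^{-1}b)=\sgn b$.
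\end{enumerate}
If $G$ is countable and $X$ is metrizable, then $\Sigma$ is countable.
In that case start with $G$ and witnesses for (A), and repeatedly adjoin
witnesses for (B) and (C). This yields a countable subgroup with the
same three properties, and we take it in place of $H$. Statement
\eqref{Tthree} is (B).

Let $N\ne1$ be a normal subgroup of $H$, containing an element of sign
$\sigma$. By (B) it contains all elements of sign $\pm\sigma$. By (A)
with $\tau=-\sigma$, it contains an element of every sign. Using (B)
again, $N=H$. So $H$ is simple.

Let $P$ be a nonempty partial ordering of $H$, and put
$\mathcal S=\sgn P$. By (B), $P$ consists of all elements with sign in
$\mathcal S$. By (A), $\mathcal S$ is closed under pointwise minima and
maxima of pairs. It cannot contain both the constant functions $1$ and
$-1$, since $P\cap P^{-1}=\emptyset$. Replacing $P$ by $P^{-1}$ if
necessary, assume that $-1\notin\mathcal S$. Then the sets
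$\sigma^{-1}(1)$, for $\sigma\in\mathcal S$, are nonempty closed subsets
of $X$, and this family is closed under finite intersections. By
compactness they have a common point $x$, and $P\subseteq P_x$. This
proves \eqref{Tpartial}.

It follows that the map in \eqref{Tspace} is onto. It is continuous
because each $\sgn g$ is locally constant. It is injective because every
sign occurs: the constant sign $1$ detects $\varepsilon$, and $\Sigma$
separates the points of $X$. A continuous bijection between compact
Hausdorff spaces is a homeomorphism.

Finally suppose that $P$ is a lattice ordering in which some $g$ is
incomparable with $1$. Then $a=g\vee1$ and $b=g^{-1}\vee1$ lie in $P$,
and $a\wedge b=1$, as in any lattice-ordered group. Take $z$ from (C).
Membership of $P$ depends only on the sign, so $z$, $z^{-1}a$ and
$z^{-1}b$ all lie in $P$. Thus $1<z\le a\wedge b$, a contradiction. This
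proves \eqref{Tlattice}.
\end{proof}

\begin{Rem*}
The number three in Theorem \ref{Tmain}\eqref{Tthree} cannot be replaced
by one. For then each element would be conjugate to its positive powers
and $H$ would be divisible, which Bludov's examples \cite{Bludov} rule
out in general. We have not decided whether two conjugates suffice.
\end{Rem*}

\begin{Ex}
Let $X$ be a single point. Then any ordered group embeds, with its
ordering, in a simple ordered group whose only nonempty partial
orderings are its ordering and the reverse.
\end{Ex}

\begin{Ex}
Let $X$ have three points and let $G$ be trivial. We obtain a countable
simple group with exactly six orderings, which are also its only lattice
orderings. No finitely generated group has exactly six. Indeed, an
ordering of a nontrivial finitely generated group has a largest proper
convex subgroup $D$, which is normal with Archimedean quotient. If $D=1$
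for some ordering, the group is free abelian and has two or infinitely
many orderings. Otherwise the signs on $D$ and on the quotient can be
reversed independently, and the orderings fall into sets of four.
\end{Ex}

\begin{Ex}
Let $X$ be a countable successor ordinal with the order topology. We
obtain countable simple groups whose spaces of orderings are countable
and have arbitrarily large countable Cantor--Bendixson rank. By
contrast, the set of left-invariant orderings of a group is never
countably infinite \cite{Linnell}.
\end{Ex}

\end{document}
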